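\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\theenumi}{\roman{enumi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[An elementary approach to the box product]{An elementary approach to the box product and to uncountably many simple topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Smith's theorem on the universal group $\U(M,N)$ of a biregular tree, and of his primitivity criterion for the box product $M\boxtimes N$. Neither Tits' simplicity theorem nor Bass--Serre theory is invoked.

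We then give an elementary proof of Smith's main application: there are $2^{\aleph_0}$ pairwise non-isomorphic simple groups that are non-discrete, totally disconnected, locally compact and compactly generated, all with a common compact open subgroup. The Tarski monsters in the original construction are replaced by groups generated by three explicit involutions, and the resulting simple groups are told apart by the orders of their elements.
\end{abstract}

\maketitle

\section{Introduction}

We give simpler proofs of the principal results of Simon M.~Smith's paper \cite{Smith} on the \emph{box product}. Let $M\le\sym(X)$ and $N\le\sym(Y)$ be permutation groups with $|X|,|Y|\ge2$, and let $T$ be the $(|X|,|Y|)$-biregular tree. Extending a construction of Marc Burger and Shahar Mozes \cite{BM}, Smith defines a group $\U(M,N)\le\aut T$ in which each vertex stabiliser acts on the adjacent vertices as $M$ or as $N$. The box product $M\boxtimes N$ is the permutation group that it induces on one part of the bipartition of $T$. His main theorem is the following.

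\begin{theorem}[{\cite[Theorem 1]{Smith}}]\label{thm:main}
The group $G=\U(M,N)$ has the following properties, where all groups carry their permutation topologies.
\begin{enumerate}
\item $G$ is locally-$(M,N)$.
\item When $M$ and $N$ are transitive, $G$ contains an $(\aut T)$-conjugate of every locally-$(M,N)$ subgroup of $\aut T$.
\item When $M$ and $N$ are closed, so is $G$.
\item When $M$ and $N$ are generated by point stabilisers, $G$ is simple precisely when at least one of them is transitive.
\item When $M$ and $N$ are closed, $G$ is locally compact precisely when both have compact point stabilisers.
\item $G$ is compactly generated provided that $M$ and $N$ are closed and compactly generated, both have compact point stabilisers and finitely many orbits, and one of them is transitive.
\item $G$ is discrete precisely when both $M$ and $N$ are semi-regular.
\end{enumerate}
\end{theorem}

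We prove this in Propositions~\ref{prop:local}--\ref{prop:closed} and Theorems~\ref{thm:simple}, \ref{thm:lc} and~\ref{thm:cg}. Smith's criterion for $M\boxtimes N$ to be primitive is Theorem~\ref{thm:primitive}.

Write $\mathcal S$ for the class of non-discrete, totally disconnected, locally compact, compactly generated groups that are abstractly simple. Answering a question highlighted by Pierre-Emmanuel Caprace and Tom De Medts \cite{CDM}, Smith deduced that $\mathcal S$ contains $2^{\aleph_0}$ abstractly non-isomorphic groups with a common compact open subgroup \cite[Theorem 38 and Remark 41]{Smith}. We prove this in the following explicit form.

\begin{theorem}\label{thm:continuum}
For each non-empty set $P$ of primes greater than $3$ there is a group $G_P\in\mathcal S$, closed in the automorphism group of the $(\aleph_0,3)$-biregular tree, such that a prime $q>3$ is the order of an element of $G_P$ if and only if $q\in P$. In particular, no two of these $2^{\aleph_0}$ groups are abstractly isomorphic. They can be chosen so that all contain the same compact open subgroup.
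\end{theorem}

The simplification comes from three sources.
\begin{itemize}
\item Smith's examples are built from Alexander Ol'shanski{\u\i}'s continuum of Tarski monsters \cite{Olsh}, and are distinguished using property (FA). We let $M$ be intransitive. Any nontrivial group generated by finitely many involutions can then serve as $M$, and three involutions given by formulae suffice.
\item Smith's proofs of (iv) and (vi) draw on Bass--Serre theory and, for (iv), on the simplicity theorem of Jacques Tits \cite{Tits}. We observe that a transitive local action moves every half-tree off itself, and that this property passes at once to nontrivial normal subgroups. No analysis of ends, axes or invariant subtrees is needed.
\item We regard a legal colouring as a covering map onto a complete bipartite graph. The basic properties of $\U(M,N)$ then come from path lifting.
\end{itemize}
The proofs of Theorems~\ref{thm:main} and~\ref{thm:continuum} use only elementary facts, which are recalled in Section~\ref{sec:prelim}. Ol'shanski{\u\i}'s theorem appears only in Corollary~\ref{cor:monsters}, where we recover Smith's statement about the monsters themselves.

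Later work has extended Smith's results in several directions. Colin D.~Reid and Smith \cite{RS} place the closed groups $\U(M,N)$ in a general theory of local action diagrams, in which simplicity again comes from Tits' theorem. Sebastian Giersbach \cite{Giersbach} obtains $2^{\aleph_0}$ quasi-isometry classes in $\mathcal S$, starting from finitely generated infinite simple groups. Ilaria Castellano and nine coauthors \cite{Local} obtain $2^{\aleph_0}$ local isomorphism classes, starting from compact $p$-adic linear groups. The last two papers take Smith's results on $\U(M,N)$ as input, and we do not reprove their refinements.

Several of our ideas are borrowed. The infinite product that ends the proof of Proposition~\ref{prop:normal} is a device of R.~D.~Anderson \cite{Anderson} and Tits \cite{Tits}. The closest argument to that proof is the general simplicity criterion of Alejandra Garrido and Reid \cite{GR}, and the idea of composing two flips comes from Caprace and Michah Sageev \cite{CS}. Our three involutions adapt the wreath product embedding of B.~H.~Neumann and Hanna Neumann \cite{NN}, and counting groups by their torsion is classical (see \cite[Section IV.3]{LS}). For (iii), (v), (vii) and the sufficiency half of the primitivity criterion, our arguments are condensed versions of Smith's own.

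\section{Preliminaries}\label{sec:prelim}

\subsection{Permutation groups}
Groups act on the left. For $H\le\sym(V)$ we write $H_v$ for the stabiliser of a point, $H_{u,v}$ for $H_u\cap H_v$, and $H_{(\Phi)}$ for the pointwise stabiliser of $\Phi\subseteq V$. The \emph{subdegrees} of $H$ are the sizes of the orbits of its point stabilisers. The group is \emph{semi-regular} if all subdegrees equal $1$, and \emph{regular} if it is also transitive. A transitive group is \emph{primitive} if it preserves no equivalence relation besides equality and the universal one; equivalently, its point stabilisers are maximal subgroups.

\subsection{Graphs}
Let $T$ be a tree with vertex set $VT$. We write $B(v)$ for the set of neighbours of $v$, and $[u,v]$ for the path from $u$ to $v$. If $u$ and $v$ are adjacent, the \emph{half-tree} $T(u,v)$ is the set of vertices nearer to $u$ than to $v$. A half-tree $A$ is connected, exactly one edge leaves it, and its complement $A^c$ is also a half-tree.

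An automorphism of finite order preserves the finite subtree spanned by one of its orbits, and hence the central vertex or edge of that subtree. If it preserves each part of the bipartition of $T$, it therefore fixes a vertex.

\subsection{Permutation groups as topological groups}
In the \emph{permutation topology} on $H\le\sym(V)$, the subgroups $H_{(\Phi)}$ with $\Phi$ finite form a basis of identity neighbourhoods. This topology is Hausdorff and totally disconnected. The group $H$ is discrete if and only if some such $H_{(\Phi)}$ is trivial, and locally compact if and only if some such $H_{(\Phi)}$ is compact. By Tychonoff's theorem, a closed subgroup of $\sym(V)$ is compact if and only if its orbits are finite. A group with a finite point stabiliser is discrete, and hence closed. Finally, $\aut T$ is closed in $\sym(VT)$.

\section{Groups acting on trees: the universal group}\label{sec:universal}

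From now on $X$ and $Y$ are disjoint, and $T$ is the biregular tree whose parts $V_X$ and $V_Y$ consist of vertices of valency $|X|$ and $|Y|$ respectively. A group $H\le\aut T$ is \emph{locally-$(M,N)$} if it preserves both parts, and the group induced by $H_v$ on $B(v)$ is permutation isomorphic to $F_v$ for every $v$, where
\[
F_v:=M\quad(v\in V_X),\qquad F_v:=N\quad(v\in V_Y).
\]

A \emph{colouring} is a map $c:VT\to X\cup Y$ whose restriction $c_v$ to $B(v)$ is a bijection onto $X$ for $v\in V_X$, and onto $Y$ for $v\in V_Y$. Thus vertices of $V_X$ have colours in $Y$ and vice versa, and $c$ is a covering map onto the complete bipartite graph $K$ with parts $X$ and $Y$. Colourings can be built by working outwards from a vertex. Smith's legal colourings of arcs are exactly the maps $(u,v)\mapsto c(v)$.

For $g\in\aut T$ preserving both parts, put $\theta(g,v):=c_{gv}\,g\,c_v^{-1}$. This permutation of $X$ or $Y$ is characterised by
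\begin{equation}\label{eq:theta}
\theta(g,v)\,c(u)=c(gu)\qquad\text{for all }u\in B(v).
\end{equation}

\begin{definition}
The group $G=\U_c(M,N)$ consists of the automorphisms $g$ that preserve both parts and satisfy $\theta(g,v)\in F_v$ for all $v$. The \emph{box product} $M\boxtimes N$ is the group induced by $G$ on $V_Y$.
\end{definition}

That $G$ is a group follows from $\theta(gh,v)=\theta(g,hv)\theta(h,v)$. The definition of $G$ is symmetric in $M$ and $N$.

\begin{lemma}\label{lem:lift}
If $c$ and $c'$ are colourings and $c(v)=c'(v')$, then there is a unique $g\in\aut T$ with $gv=v'$ and $c'g=c$.
\end{lemma}

\begin{proof}
Send each vertex $u$ to the sequence of colours along $[v,u]$. This is an isomorphism from $T$ to the tree of finite non-backtracking walks in $K$ starting at $c(v)$, and $c(u)$ is the last term of the walk. The pair $(c',v')$ gives a second isomorphism onto the same tree. An automorphism has the required properties exactly when it matches vertices that have the same walk.
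\end{proof}

This $g$ conjugates $\U_c(M,N)$ to $\U_{c'}(M,N)$, so we usually omit the subscript. By walking repeatedly around a $4$-cycle of $K$, we also see that each vertex $v$ begins a ray on which every fourth vertex has colour $c(v)$. In particular, every colour class is infinite.

We let $M\times N$ act on $X\cup Y$ in the obvious way.

\begin{proposition}\label{prop:local}
Two vertices lie in the same $G$-orbit if and only if their colours lie in the same $(M\times N)$-orbit. For each $v$, the map $\theta(\cdot,v):G_v\to F_v$ is a split surjective homomorphism. Hence $G$ is infinite, is locally-$(M,N)$, and contains copies of $M$ and $N$.
\end{proposition}

\begin{proof}
By \eqref{eq:theta}, the colours $c(u)$ and $c(gu)$ lie in the same orbit for all $g\in G$. Conversely, suppose $\sigma\in M\times N$ and $\sigma c(v)=c(v')$. Lemma~\ref{lem:lift}, applied to $\sigma c$ and $c$, gives a unique $g$ with $gv=v'$ and $cg=\sigma c$. Every $\theta(g,u)$ is a restriction of $\sigma$, so $g\in G$.

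The factor $F_v$ of $M\times N$ fixes $c(v)$, so for $\sigma\in F_v$ we may take $v'=v$. By uniqueness $\sigma\mapsto g$ is then a homomorphism $F_v\to G_v$, and it is a section of $\theta(\cdot,v)$.
\end{proof}

\begin{proposition}\label{prop:universal}
If $M$ and $N$ are transitive and $H$ is locally-$(M,N)$, then $H$ is conjugate in $\aut T$ to a subgroup of $G$.
\end{proposition}

\begin{proof}
Vertices at distance two lie in the same $H$-orbit, so $H$ is transitive on each part. Fix $o\in V_X$ and a bijection $\phi:B(o)\to X$ that carries the group induced by $H_o$ to $M$. A \emph{chart} at $v\in V_X$ is a map $\phi h:B(v)\to X$ with $h\in H$ and $hv=o$. Define charts at vertices of $V_Y$ in the same way. If $g\in H$ and $\alpha,\alpha'$ are charts at $v$ and $gv$, then $\alpha'g\alpha^{-1}\in F_v$.

Since $F_v$ is transitive, the value of a chart at one neighbour of $v$ can be prescribed freely. Give $o$ any colour in $Y$, colour $B(o)$ by $\phi$, and work outwards. On reaching a vertex $v$ we have coloured just one of its neighbours, so we can extend to $B(v)$ by a chart. The resulting colouring $c'$ satisfies $H\le\U_{c'}(M,N)$.
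\end{proof}

\begin{proposition}\label{prop:closed}
If $M$ and $N$ are closed, then so is $G$.
\end{proposition}

\begin{proof}
Preserving both parts is a closed condition. By \eqref{eq:theta}, each value of $\theta(g,v)$ depends on a single value of $g$. So $\theta(\cdot,v)$ is continuous, and each condition $\theta(g,v)\in F_v$ is closed.
\end{proof}

We finish this section with two lemmas that will be used repeatedly.

\begin{lemma}\label{lem:generate}
Suppose $M$ is transitive. Let $w\in V_Y$, and let $\Sigma$ be a set of representatives for the $G_w$-orbits on $B(w)$. Then $G$ is generated by $G_w$ and the groups $G_v$ with $v\in\Sigma$.
\end{lemma}

\begin{proof}
The subgroup $H$ that they generate contains $G_v$ for every $v\in B(w)$. So the orbit $Hw$ contains all vertices at distance two from $w$, and hence all vertices at distance two from any of its members. Thus $Hw=V_Y$, and $G_w\le H$ gives $H=G$.
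\end{proof}

\begin{lemma}\label{lem:glue}
Let $(A_i)$ be a family of pairwise disjoint half-trees, and let $g_i\in G$ preserve $A_i$. The permutation $g$ that agrees with $g_i$ on each $A_i$ and fixes all other vertices belongs to $G$.
\end{lemma}

\begin{proof}
Each $g_i$ fixes both ends of the edge leaving $A_i$. Hence $g$ fixes both ends of every edge that does not lie within a single $A_i$. On $\{v\}\cup B(v)$, therefore, $g$ agrees with $g_i$ if $v\in A_i$, and with the identity if $v$ lies in no $A_i$. Both being an automorphism and belonging to $G$ are tested on these sets.
\end{proof}

For a half-tree $A$ put $R_A:=G_{(A^c)}$. Let $u$ and $v$ be adjacent. The group $G_{u,v}$ is the full preimage of the point stabiliser $(F_u)_{c(v)}$ under the surjection $G_u\to F_u$, and $R_{T(v,u)}$ fixes $B(u)$ pointwise. So Lemma~\ref{lem:glue}, applied to one half-tree at a time, gives
\begin{equation}\label{eq:edge}
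G_{u,v}=R_{T(u,v)}\,R_{T(v,u)}\qquad\text{and}\qquad\theta\bigl(R_{T(u,v)},u\bigr)=(F_u)_{c(v)}.
\end{equation}

\section{Simplicity}

Say that a group $H\le\aut T$ \emph{flips} a half-tree $A$ if $hA\subseteq A^c$ for some $h\in H$.

\begin{lemma}\label{lem:flip}
If $H$ flips every half-tree, then for any half-trees $A$ and $D$ there is $h\in H$ with $hA\subseteq D$.
\end{lemma}

\begin{proof}
At least one of $A$ and $A^c$ does not contain the edge leaving $D$. Being connected, it lies in $D$ or in $D^c$. After flipping $A$ if necessary, we may therefore assume $A\subseteq D$ or $A\subseteq D^c$. In the second case, flip $D^c$.
\end{proof}

\begin{proposition}\label{prop:normal}
If $M$ is transitive and $|X|\ge3$, then every nontrivial normal subgroup $L$ of $G$ contains $R_A$ for every half-tree $A$.
\end{proposition}

\begin{proof}
For $v\in V_X$, call the components of $T\setminus\{v\}$ the \emph{branches} at $v$. They are half-trees, there are at least three of them, and $G_v$ permutes them transitively. Any half-tree $A$ lies in a branch at any $v\in V_X\setminus A$. Hence $G$ flips every half-tree.

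We claim that $L$ does too. Let $1\ne h\in L$. A vertex of $V_Y$ is determined by its neighbours, so $h$ moves some $v\in V_X$. Choose a branch $E$ at $v$ containing neither $hv$ nor $h^{-1}v$. The connected set $E\cup\{v\}$ lies in one branch at $hv$, and $hE$ is a different branch at $hv$ because $v\notin hE$. Thus $hE\cap E=\emptyset$. Given a half-tree $A$, Lemma~\ref{lem:flip} provides $g\in G$ with $gA\subseteq E$, and then $g^{-1}hg\in L$ maps $A$ into $A^c$. This proves the claim.

Now fix $A$. Choose a branch containing it, and two other branches $C$ and $D$ at the same vertex. By Lemma~\ref{lem:flip} there is $k\in L$ with $k(C^c)\subseteq D$. Since $A\cup D\subseteq C^c$, we have $k^nA\subseteq D$ for all $n\ge1$, so $A,kA,k^2A,\dots$ are pairwise disjoint. Given $r\in R_A$, let $s$ act as $k^nrk^{-n}$ on $k^nA$ for each $n\ge0$, and trivially elsewhere. By Lemma~\ref{lem:glue} we have $s\in G$. The element $ksk^{-1}$ has the same description with $n=0$ omitted, so
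\[
r=(sks^{-1})\,k^{-1}\in L.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:simple}
Let $M$ and $N$ be generated by point stabilisers. Then $G$ is simple if and only if one of them is transitive.
\end{theorem}

\begin{proof}
Suppose that one of them, say $M$, is transitive. Its point stabilisers cannot be trivial, so $|X|\ge3$. By Lemma~\ref{lem:generate}, $G$ is generated by vertex stabilisers. Each $G_u$ is generated by the groups $G_{u,v}$ with $v\in B(u)$, since these are the full preimages of the point stabilisers of $F_u$. By \eqref{eq:edge}, $G$ is therefore generated by the groups $R_A$, and Proposition~\ref{prop:normal} shows that it is simple.

Suppose instead that $M$ and $N$ have orbits $X_0\ne X$ and $Y_0\ne Y$. Mark the edges of $T$ whose ends both have colours in $X_0\cup Y_0$, and let $\delta(u,v)\in\Z/2\Z$ count the marked edges of $[u,v]$. Then $\delta$ is $G$-invariant and $\delta(u,w)=\delta(u,v)+\delta(v,w)$. So for any vertex $o$, the map $g\mapsto\delta(o,go)$ is a homomorphism. Take a path $[o,o']$ with colours $x,y,x',y',x$, where $x\in X_0$, $y\in Y_0$, $x'\in X\setminus X_0$ and $y'\in Y\setminus Y_0$. It has exactly one marked edge, and $o'\in Go$ by Proposition~\ref{prop:local}. Hence the infinite group $G$ has a subgroup of index two.
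\end{proof}

\section{Permutational properties}

The following is \cite[Theorem 26]{Smith}. It is not needed in the later sections.

\begin{theorem}\label{thm:primitive}
The group $M\boxtimes N$ is transitive precisely when $M$ is. It is primitive precisely when $N$ is transitive and $M$ is primitive and non-regular.
\end{theorem}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:local}, so assume that $M$ is transitive. In each of the following cases we give a $G$-invariant equivalence relation on $V_Y$ that is neither equality nor universal.

If $N$ has an orbit $Y_0\ne Y$, relate $w$ to $w'$ when no vertex of $[w,w']$ has its colour in $Y_0$. On $B(v)$ this relation is equality if $c(v)\in Y_0$, and universal if $c(v)\in Y\setminus Y_0$.

If $M$ preserves an equivalence relation $\approx$ that is neither equality nor universal, relate $w$ to $w'$ when the colours of all the vertices in $[w,w']\cap V_Y$ are $\approx$-equivalent. This is invariant by \eqref{eq:theta}, and it restricts to a copy of $\approx$ on $B(v)$ for $v\in V_X$.

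If $M$ is regular, relate vertices of the same colour. An element of $M$ is determined by one of its values, so \eqref{eq:theta} gives $\theta(g,v)=\theta(g,v')$ whenever $g\in G$ and $v,v'\in V_X$ have a common neighbour. Hence $\theta(g,v)$ is independent of $v\in V_X$, and $g$ permutes the colour classes in $V_Y$.

Conversely, let $N$ be transitive and $M$ primitive and non-regular. Having the same stabiliser is an invariant equivalence relation on $X$ that is not universal. So distinct points have distinct stabilisers, and since these are maximal, $M_x$ fixes only $x$. Let $\sim$ be a $G$-invariant equivalence relation on $V_Y$, with $w\sim w'$ for some $w\ne w'$. Let $u,v,w'$ be the last three vertices of $[w,w']$. By \eqref{eq:edge}, some $r\in R_{T(v,u)}$ moves $w'$ within $B(v)$. It fixes $w$, so $rw'\sim w\sim w'$. As $M$ is primitive, $\sim$ is universal on $B(v)$. As $G$ is transitive on $V_X$, the same holds at every vertex of $V_X$, and so $\sim$ is universal.
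\end{proof}

\section{Topological properties of the product}

\begin{theorem}\label{thm:lc}
The group $G$ is discrete if and only if $M$ and $N$ are semi-regular. If $M$ and $N$ are closed, then $G$ is locally compact if and only if their point stabilisers are compact, and in that case every edge stabiliser in $G$ is compact.
\end{theorem}

\begin{proof}
Let $v_0v_1\dots v_n$ be a path. Fixing its vertices one at a time, we obtain
\[
|G_{v_0,v_1}v_n|\le\prod_{i=1}^{n-1}|G_{v_{i-1},v_i}v_{i+1}|,
\]
and each factor is a subdegree of $M$ or $N$. Every vertex ends a path beginning $v_0v_1$ or $v_1v_0$. So if all subdegrees of $M$ and $N$ are finite (resp.\ equal to $1$), then so are the sizes of all orbits of the open subgroup $G_{v_0,v_1}$.

Conversely, let $\Phi\subseteq VT$ be finite and let $z\in X\cup Y$. Far enough along a ray on which the colour $z$ recurs, there are consecutive vertices $v,u$ with $c(v)=z$ and $T(u,v)\cap\Phi=\emptyset$. Then $G_{(\Phi)}$ contains $R_{T(u,v)}$, which by \eqref{eq:edge} acts on $B(u)$ as the stabiliser of $z$ in $M$ or $N$. So if the sizes of all orbits of $G_{(\Phi)}$ are finite (resp.\ equal to $1$), then so are all subdegrees of $M$ and $N$.

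Both assertions now follow from Proposition~\ref{prop:closed} and the criteria in Section~\ref{sec:prelim}.
\end{proof}

\begin{theorem}\label{thm:cg}
Under the hypotheses of Theorem~\ref{thm:main}(vi), $G$ is compactly generated.
\end{theorem}

\begin{proof}
Let $u$ and $v$ be adjacent. A compact generating set of $F_u$ is covered by finitely many cosets of the open subgroup $(F_u)_{c(v)}$. Taking preimages, we see that $G_u$ is generated by the compact group $G_{u,v}$ and finitely many further elements. We may assume that $M$ is transitive. Since $N$ has finitely many orbits, Lemma~\ref{lem:generate} shows that finitely many vertex stabilisers generate $G$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:S}
Suppose that $M$ and $N$ are finitely generated, have finitely many orbits, and have finite point stabilisers that generate them. If one of them is transitive, then $G$ is closed and belongs to $\mathcal S$. If in addition $Y$ is finite, then $G_w$ is compact and open for every $w\in V_Y$.
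\end{corollary}

\begin{proof}
Both groups are discrete and hence closed, and the transitive one is not semi-regular. So Theorem~\ref{thm:main} applies. If $Y$ is finite, then $G_w$ contains a compact edge stabiliser with finite index.
\end{proof}

\section{An uncountable set of compactly generated simple groups}

We first show that passing from $M$ and $N$ to $G$ creates no new primes as orders of elements.

\begin{lemma}\label{lem:torsion}
A simple subgroup of $G$ that fixes a vertex embeds in $M$ or in $N$. In particular, $G$ has an element of prime order $q$ if and only if $M$ or $N$ does.
\end{lemma}

\begin{proof}
As $T$ is connected, the subgroup fixes some vertex $v$ without fixing $B(v)$ pointwise. The homomorphism $\theta(\cdot,v)$ is nontrivial on it, and therefore injective. This applies to any subgroup of order $q$. Conversely, $M$ and $N$ embed in $G$ by Proposition~\ref{prop:local}.
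\end{proof}

Next we construct the groups that replace the monsters. Only part (i) of the following lemma is needed to count isomorphism classes; part (ii) will give the common compact open subgroup.

\begin{lemma}\label{lem:involutions}
For each non-empty set $P$ of odd primes there is a group $M_P$, generated by three distinct involutions $a,b,f$, such that:
\begin{enumerate}
\item an odd prime is the order of an element of $M_P$ if and only if it lies in $P$;
\item $a$, $b$ and $f$ are pairwise non-conjugate, and the centraliser of each is an infinite proper subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W\cong\bigoplus_{p\in P}\Z/p\Z$ be the subgroup of $\Q/\Z$ generated by $\{1/p:p\in P\}$. Define involutions of $\Z\times W$ by
\[
a(n,z)=(-n,z),\qquad b(n,z)=(1-n,z),\qquad f(n,z)=(n,f_n(z)),
\]
where $f_0(z)=-z$, $f_p(z)=1/p-z$ for $p\in P$, and every other $f_n$ is the identity. Put $M_P=\langle a,b,f\rangle$. This group permutes the \emph{fibres} $\{n\}\times W$ and contains the shift $t=ba:(n,z)\mapsto(n+1,z)$.

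(i) Every element of $M_P$ has the form $(n,z)\mapsto(\pm n+k,\ \varepsilon_nz+d_n)$ with $k\in\Z$, $\varepsilon_n=\pm1$ and $d_n\in W$. If its order is an odd prime $q$, then it preserves each fibre, every $\varepsilon_n$ is $1$, and some $d_n$ has order $q$. Hence $q\in P$.

Conversely, let $p\in P$. The element $ft^pft^{-p}$ acts on the $n$th fibre as $f_nf_{n-p}$. Since $n$ and $n-p$ have opposite parity, they both lie in $\{0\}\cup P$ only when $n=p$, and $f_pf_0(z)=z+1/p$. So $y=(ft^pft^{-p})^2$ adds $2/p$ on the $p$th fibre and is trivial on all the others. Its order is $p$.

(ii) The elements $a$, $b$ and $f$ preserve one fibre, no fibre and every fibre respectively, so no two are conjugate. None of them commutes with $y$, because $a$ and $b$ move its support and $f$ inverts it. Let $y_n=t^{n-p}yt^{p-n}$ be the copy of $y$ on the $n$th fibre. For every $n\ge1$, the elements $a$, $b$ and $f$ commute with $y_ny_{-n}$, $y_ny_{1-n}$ and $y_{-n}$ respectively.
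\end{proof}

The last ingredient says that the stabiliser of a vertex in $V_Y$ depends on $M$ only through its orbits and point stabilisers. For transitive groups, compare \cite[Remark 41]{Smith} and the similar recolouring in \cite[Section 2.3]{Local}.

\begin{lemma}\label{lem:recolour}
Let $M,M'\le\sym(X)$ have the same orbits $X_i$. Suppose that for each $i$ there are $x_i\in X_i$ and $\beta_i\in\sym(X)$ such that $\beta_i$ fixes $x_i$, preserves every orbit, and satisfies $\beta_iM_{x_i}\beta_i^{-1}=M'_{x_i}$. Then for any colouring $c$ and any $w\in V_Y$ there is a colouring $c'$ with $\U_c(M,N)_w=\U_{c'}(M',N)_w$.
\end{lemma}

\begin{proof}
Put $c'=c$ on $V_X\cup\{w\}$. We recolour the rest of $V_Y$ outwards from $w$, keeping each colour in its orbit. Let $v\in V_X$, and suppose that its neighbour $u$ on $[v,w]$ has been dealt with, so that $c(u),c'(u)\in X_i$ for some $i$. Choose $m_v\in M$ and $m'_v\in M'$ with $m_vc(u)=x_i$ and $m'_vx_i=c'(u)$, and set $c'_v=m'_v\beta_im_vc_v$. This agrees with the colour already given to $u$.

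Let $g$ lie in either stabiliser, and write $\theta'$ for the map $\theta$ of $c'$. The neighbour of $gv$ on $[gv,w]$ is $gu$, whose colours lie in $X_i$ by Proposition~\ref{prop:local}. So the same $i$ was used at $v$ and at $gv$. The permutation $\tau=m_{gv}\theta(g,v)m_v^{-1}$ fixes $x_i$, and $\theta'(g,v)=m'_{gv}\,\beta_i\tau\beta_i^{-1}(m'_v)^{-1}$. Hence
\[
\theta(g,v)\in M\iff\tau\in M_{x_i}\iff\beta_i\tau\beta_i^{-1}\in M'_{x_i}\iff\theta'(g,v)\in M'.
\]
At vertices of $V_Y$ the maps $\theta$ and $\theta'$ coincide, so $g$ lies in both stabilisers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:continuum}]
Let $M_P$ act on the disjoint union $X$ of the three countably infinite coset spaces $X_s=M_P/\langle s\rangle$, where $s\in\{a,b,f\}$. The action is faithful because $\langle a\rangle\cap\langle b\rangle=1$. Its point stabilisers have order two and generate $M_P$. The symmetric group $S_3$, acting on three points, is transitive and generated by point stabilisers. By Corollary~\ref{cor:S}, the group
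\[
G_P:=\U(M_P,S_3)
\]
is closed and belongs to $\mathcal S$. By Lemmas~\ref{lem:torsion} and~\ref{lem:involutions}(i), a prime $q>3$ is the order of one of its elements exactly when $q\in P$.

It remains to find the common subgroup. A generator $s$ fixes a coset $m\langle s'\rangle$ if and only if $m^{-1}sm=s'$. So by Lemma~\ref{lem:involutions}(ii), $s$ has infinitely many fixed points and infinitely many $2$-cycles on $X_s$, and only $2$-cycles on the other two orbits. This description does not depend on $P$. Identify each pair $(X_s,x_s)$, where $x_s$ is the trivial coset, with a pointed set independent of $P$. Any two of the groups $M_P$ then satisfy the hypothesis of Lemma~\ref{lem:recolour}. Fix $w\in V_Y$ and the colouring for one $P$, and use that lemma to choose the colourings for all the others. The compact open subgroups $(G_P)_w$ then coincide.
\end{proof}

Smith states \cite[Theorem 38]{Smith} for his particular examples, and this version also follows quickly. For each sufficiently large prime $p$ there are $2^{\aleph_0}$ pairwise non-isomorphic infinite groups of exponent $p$ in which every proper nontrivial subgroup has order $p$ \cite[Theorem 28.7]{Olsh}. Fix such a $p$, call these groups \emph{monsters}, and let each act on the cosets of a subgroup of order $p$.

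\begin{corollary}\label{cor:monsters}
Let $Y$ be finite and let $N$ be generated by point stabilisers. Then $\U(Q,N)\in\mathcal S$ for every monster $Q$, and non-isomorphic monsters give abstractly non-isomorphic groups.
\end{corollary}

\begin{proof}
Any two distinct subgroups of order $p$ generate the infinite group $Q$, so neither is normal. Thus $Q$ is simple, acts faithfully and is generated by two point stabilisers, and Corollary~\ref{cor:S} applies.

If $\U(Q,N)\cong\U(Q',N)$, then $\U(Q',N)$ contains a copy $\langle g,h\rangle$ of $Q$. We use an argument of Jean-Pierre Serre \cite[Section I.6.5]{Serre}. Having finite order, each of $g$, $h$ and $gh$ fixes a vertex. Let $ghv=v$. The $h$-fixed vertex nearest to $v$ is the midpoint of $[v,hv]$, and the $g$-fixed vertex nearest to $v$ is the midpoint of $[v,g^{-1}v]$. These paths coincide, so $\langle g,h\rangle$ fixes a vertex. Since $N$ is finite, Lemma~\ref{lem:torsion} embeds $Q$ in $Q'$. Proper subgroups of $Q'$ are finite, so $Q\cong Q'$.
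\end{proof}

\begin{remark}
The construction is not tied to the groups $M_P$. Let $\Gamma\ne1$ be generated by finite subgroups $H_1,\dots,H_n$, and let it act on $\Gamma\sqcup\Gamma/H_1\sqcup\dots\sqcup\Gamma/H_n$. By Corollary~\ref{cor:S} and Lemma~\ref{lem:torsion}, the group $\U(\Gamma,S_3)$ belongs to $\mathcal S$, and the same primes $q>3$ occur as orders of elements in it as in $\Gamma$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Anderson} R.~D. Anderson, \emph{The algebraic simplicity of certain groups of homeomorphisms}, Amer. J. Math. \textbf{80} (1958), 955--963.

\bibitem{BM} M.~Burger and S.~Mozes, \emph{Groups acting on trees: from local to global structure}, Publ. Math. IH\'ES \textbf{92} (2000), 113--150.

\bibitem{CDM} P.-E. Caprace and T.~De Medts, \emph{Simple locally compact groups acting on trees and their germs of automorphisms}, Transform. Groups \textbf{16} (2011), 375--411.

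\bibitem{CS} P.-E. Caprace and M.~Sageev, \emph{Rank rigidity for CAT(0) cube complexes}, Geom. Funct. Anal. \textbf{21} (2011), 851--891.

\bibitem{Local} I.~Castellano, J.~Fari\~na-Asategui, M.~E. Garciarena, B.~Marchionna, M.~Quick, C.~D. Reid, S.~M. Smith, S.~Tornier, M.~Vannacci and J.~S. Wilson, \emph{Uncountably many local isomorphism types of compactly generated simple groups}, arXiv:2609.17410 (2026).

\bibitem{GR} A.~Garrido and C.~D. Reid, \emph{Compressible subgroups and simplicity}, arXiv:2412.18891.

\bibitem{Giersbach} S.~Giersbach, \emph{Quasi-isometries between graphs of totally disconnected locally compact groups}, arXiv:2608.30881 (2026).

\bibitem{LS} R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{NN} B.~H. Neumann and H.~Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. \textbf{34} (1959), 465--479.

\bibitem{Olsh} A.~Yu. Ol'shanski{\u\i}, \emph{Geometry of defining relations in groups}, Kluwer, 1991.

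\bibitem{RS} C.~D. Reid and S.~M. Smith, \emph{Groups acting on trees with Tits' independence property (P)}, with an appendix by S.~Tornier, Math. Ann. (2026), doi:10.1007/s00208-026-03412-w; arXiv:2002.11766.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Smith} S.~M. Smith, \emph{A product for permutation groups and topological groups}, Duke Math. J. \textbf{166} (2017), 2965--2999; arXiv:1407.5697.

\bibitem{Tits} J.~Tits, \emph{Sur le groupe des automorphismes d'un arbre}, in: Essays on topology and related topics, Springer, 1970, 188--211.

\end{thebibliography}

\end{document}
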